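\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{basicquestion}[theorem]{Basic question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\cD{\mathcal D}
\def\cO{\mathcal O}
\def\cM{\mathcal M}
\def\fm{\mathfrak m}
\def\eps{\varepsilon}
\def\db{\overline\partial}
\def\Re{\mathop{\rm Re}\nolimits}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ex}{ex}

\begin{document}

\title[Universal spaces for almost complex structures]
{The dimension of universal embedding spaces for almost complex structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

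\begin{abstract}
Demailly and Gaussier constructed an affine algebraic manifold of dimension $38n^2+8n$, with an algebraic distribution, in which every compact almost complex manifold of complex dimension $n$ embeds transversally. We show that the least dimension of such a space lies between $n^2+n-1$ and $n^2+n+4$. The lower bound holds even if the target may depend on the almost complex structure, and it is the exact answer to the local problem. Under the versality condition of Demailly and Gaussier, the least dimension is exactly $n^2+2n$. For embeddings into the real part of the target, it is $2n^2+O(n)$.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is about the number of dimensions needed to realize almost complex structures by algebraic data. Throughout, $(X,J)$ is a $\mathcal C^\infty$ almost complex manifold of complex dimension $n$, without boundary. The target is a nonsingular complex algebraic variety $Z$ with an algebraic subbundle $\cD\subset TZ$ of corank $n$.

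We say that a smooth map $f:X\to Z$ \emph{induces} $J$ if $df$ gives a $\C$-linear isomorphism $(TX,J)\to f^*(TZ/\cD)$. In the language of \cite{DG}, $f$ is transverse to $\cD$ and $J_f=J$. We always extend $df$ to a $\C$-linear map $T^\C X\to TZ$, and write $\db f$ for its restriction to $T^{0,1}X$. If $\cD$ is the kernel of a $1$-form $\alpha$ with values in a bundle of rank $n$, then $f$ induces $J$ exactly when
\begin{equation}\label{induce}
\Ker(\alpha\circ df)=T^{0,1}X.
\end{equation}

Call $(Z,\cD)$ \emph{universal} if every compact $(X,J)$ of dimension $n$ has an embedding in $Z$ that induces $J$. Call it \emph{universal over $\R$} if $Z$ has a real structure and these embeddings can be taken inside the real part $Z^\R$.

Motivated by a question of Bogomolov on algebraic foliations, Demailly and Gaussier \cite[Theorem 1.2]{DG} built affine pairs that are universal over $\R$. Their dimensions are $2k+2(k^2+n(k-n))$ with $k\ge4n$, the smallest being $38n^2+8n$. Clemente \cite[Corollary 1]{Cle} generalized the construction and stated it for $k\ge2n$, which gives $10n^2+4n$. We know of no smaller bound. In the other direction, \cite[Remark 3.7]{DG} shows that $\dim Z\ge n^2+n$, but only for embeddings that satisfy a versality condition.

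\begin{basicquestion}
What is the least dimension $N(n)$ of an affine universal pair, and the least dimension $N_\R(n)$ of an affine pair that is universal over $\R$?
\end{basicquestion}

\begin{theorem}\label{main}
For every $n\ge1$ there is a connected affine universal pair $(Z,\cD)$ of dimension
$$N=n^2+n+\min(n,4).$$
There is also a connected affine pair of dimension $2N$ that is universal over~$\R$.
\end{theorem}

The next result needs no versality, and allows the target to depend on $J$.

\begin{theorem}\label{lower}
Any almost complex structure on $X$ can be modified, in an arbitrarily small ball, into a structure $J$ with the following property. For every algebraic pair $(Z,\cD)$ and every map $f:X\to Z$ inducing $J$,
\begin{itemize}
\item[\rm(i)] $\dim Z\ge n^2+n-1$;
\item[\rm(ii)] $\dim Z\ge2n^2$ if $Z$ has a real structure and $f(X)\subset Z^\R$.
\end{itemize}
Both bounds are sharp locally: there are pairs of these dimensions from which every germ of almost complex structure is induced, by a map into $Z^\R$ in the second case.
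\end{theorem}

Together, the two theorems give
\begin{equation}\label{bounds}
\begin{gathered}
n^2+n-1\le N(n)\le n^2+n+4,\\
2n^2\le N_\R(n)\le2n^2+2n+8.
\end{gathered}
\end{equation}
Thus $N(n)$ is determined up to an additive constant, and $N_\R(n)$ asymptotically. Apart from $N(1)$, we do not obtain their exact values.

We do obtain the exact value in the setting where \cite{DG} discusses optimality. Let $\theta:\Lambda^2\cD\to TZ/\cD$ be the torsion tensor, given by the Lie bracket modulo $\cD$. Say that $f$ is \emph{versal} if
$$\cD_{f(x)}\longrightarrow\Hom\big(T^{0,1}_xX,(TZ/\cD)_{f(x)}\big),\qquad u\longmapsto\theta(\db f,u)$$
is onto for all $x$. This is condition (ii) of \cite[Theorem 3.6]{DG}, and the embeddings constructed in that paper satisfy it.

\begin{theorem}\label{versal}
There is a connected affine pair of dimension $n^2+2n$ from which every compact $(X,J)$ of dimension $n$ is induced by a versal embedding. No pair of smaller dimension has this property. Moreover $N(1)=3$.
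\end{theorem}

As in \cite{DG}, our distributions are tautological ones on spaces of tangent planes. We first replace the Whitney embedding by a totally real immersion in a fixed affine variety of complex dimension $2n$. This gives Theorem~\ref{versal}, in Section~\ref{sec-univ}. We then force the image of $T^{0,1}X$ to meet a prescribed curve of directions, which removes $n-1$ dimensions. The resulting equation involves a single complex vector field, and is solved in Section~\ref{sec-pde}. That vector field must have zeros when the Euler characteristic is nonzero. In Section~\ref{sec-main} we use three further coordinates to change the equation near these zeros. Theorem~\ref{lower} is proved in Section~\ref{sec-lower}, by counting jets along a formal leaf of $T^{0,1}X$.

Convex integration, and the use of differential right inverses in the Nash--Moser theorem, are due to Gromov \cite[\S\S2.3, 2.4]{Gro}. Our rank condition is a version of Kalman's controllability criterion \cite{Kal}. Treating fast phases as independent variables is a standard device of geometric optics. Shin \cite{Shi} applied $h$-principle methods to the spaces of \cite{DG} for a different purpose, the study of integrability.

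\section{Local embeddings and lower bounds}\label{sec-lower}

In suitable complex-valued coordinates $x=(x_1,\dots,x_n)$ centered at a given point, $T^{0,1}X$ is spanned by the vector fields
\begin{equation}\label{frame}
\frac{\partial}{\partial\bar x_j}+\sum_im_{ij}\frac{\partial}{\partial x_i},\qquad1\le j\le n,
\end{equation}
with $m(0)=0$. The following normal form goes back to \cite{NW}.

\begin{lemma}\label{discs}
Every open subset of $X$ contains a chart, covering a prescribed ball of $\C^n$, in which $m$ is as uniformly small as we wish and $\partial/\partial\bar x_n\in T^{0,1}X$.
\end{lemma}

\begin{proof}
After a dilation, $m$ is $\mathcal C^3$-small on a large ball. Let $\mathcal T$ be the Cauchy transform on a large disc. By the implicit function theorem in $\mathcal C^{1,1/2}$, the equation
$$\phi(s)=(x',s)+\mathcal T\big(m(\phi)\,\overline{\partial_s\phi}\,\big)(s)$$
has a solution that depends smoothly on $x'$ in a ball of $\C^{n-1}$. These discs are $J$-holomorphic. The map $(x',s)\mapsto\phi$ is smooth by elliptic regularity, and it is $\mathcal C^1$-close to the identity. Its inverse is the required chart.
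\end{proof}

Let $\cO=\C[[y_1,\dots,y_n]]$, with maximal ideal $\fm$, and put $\nu_s=\dim\cO/\fm^{s+1}$. Note that $\nu_s-\nu_{s-1}=O(s^{n-1})$.

\begin{lemma}\label{count}
{\rm(a)} An $\cO$-linear map of rank $\rho$ between free modules of finite rank has rank $\rho\nu_s+O(s^{n-1})$ over $\C$ modulo $\fm^{s+1}$.

{\rm(b)} If $P=c_0+\sum c_j\partial_{y_j}\ne0$, with $c_j\in\cO$, the kernel of $P:\cO/\fm^{s+1}\to\cO/\fm^s$ has dimension $O(s^{n-1})$.
\end{lemma}

\begin{proof}
For (a), use the Hilbert--Samuel polynomial of the cokernel. For (b), write $Py^\beta=\sum_\lambda b_\lambda(\beta)y^{\beta+\lambda}$, where the $b_\lambda$ are affine functions. Order exponents by total degree $|\cdot|$ and then lexicographically. Let $\lambda$ be the least exponent with $b_\lambda\not\equiv0$. If $y^\beta$ is the lowest monomial of an element of the kernel, then $b_\lambda(\beta)=0$ or $|\beta|+|\lambda|\ge s$. Only $O(s^{n-1})$ exponents with $|\beta|\le s$ have this property.
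\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
By Borel's lemma and a cutoff, we can give $m$ any Taylor series without constant term. We do this at two points, one for each bound. Near the image of either point, choose centered algebraic local coordinates on $Z$, and write $\cD=\Ker\alpha$ with $\alpha$ algebraic and $\C^n$-valued. The Taylor coefficients of $\alpha$ lie in a finitely generated field $\Bbbk\subset\C$. Put $N=\dim Z$.

For (ii), take the real and imaginary parts of the nonconstant Taylor coefficients of $m$ algebraically independent over $\mathbb Q$. Use coordinates that are real on $Z^\R$, and enlarge $\Bbbk$ so that it contains $i$ and is stable under conjugation. By \eqref{induce}, $m=-(\alpha\,\partial_xf)^{-1}\alpha\,\partial_{\bar x}f$. So the $(s-1)$-jets of $m$ and $\overline m$ are rational over $\Bbbk$ in the real Taylor coefficients of $f$ of order $\le s$. Comparing transcendence degrees gives
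$$2n^2\binom{s-1+2n}{2n}\le N\binom{s+2n}{2n}+O(1),$$
and hence $N\ge2n^2$.

For (i), we may assume that $n\ge2$ and $N<n^2+n$. Treat $y=\bar x$ as an independent formal variable, and prescribe the Taylor series
$$m_{ij}=\sum_l(\mu_j(y))_{il}\,x_l,\qquad\mu_j\in M_n(\cO),$$
where all coefficients of $\mu=\sum\mu_j\,dy_j$ are algebraically independent over $\mathbb Q$. Expand $f=\gamma(y)+\sum x_lf_l(y)+O(x^2)$. For $h\in\cO^N$ set
$$v(h)=\alpha_\gamma(h),\qquad\phi(h)=(d\alpha)_\gamma(h,d\gamma),\qquad\Lambda h=d(v(h))+\phi(h).$$
By Cartan's formula, $\Lambda$ is the linearization of $\gamma\mapsto\gamma^*\alpha$. The form $f^*\alpha$ kills the fields \eqref{frame}. The terms of order $0$ and $1$ in $x$ of this identity are
\begin{equation}\label{leaf}
\gamma^*\alpha=0,\qquad(\Lambda f_1,\dots,\Lambda f_n)=-V\mu,
\end{equation}
where the matrix $V=(v(f_1),\dots,v(f_n))$ is invertible by \eqref{induce}.

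Let $r$ be the rank of $d\gamma$ over the fraction field of $\cO$. Let $\kappa$ be the rank of the kernel of the $\cO$-linear map $T=(v,\phi):\cO^N\to\cO^{n+n^2}$. This kernel contains every $\partial_{y_j}\gamma$, so $\kappa\ge r$.

\smallskip\noindent\emph{Step 1: $r\ge n-1$.}
If a formal vector field $\xi$ kills $\gamma$, then $\xi V=-V\mu(\xi)$ by \eqref{leaf}. If $r\le n-2$, there are two independent such fields $\xi,\eta$, and $[\xi,\eta]$ also kills $\gamma$. It follows that $(d\mu-\mu\wedge\mu)(\xi,\eta)=0$. But the $\binom n2\le n^2$ matrix coefficients of $d\mu-\mu\wedge\mu$ are linearly independent at $y=0$, because their entries there are algebraically independent. This is a contradiction.

\smallskip\noindent\emph{Step 2: the kernel of $\Lambda$.}
Let $\mathcal K_s$ be the space of $s$-jets $h$ with $\Lambda h\equiv0$ modulo $\fm^s$. Put $e=0$ if $r=n-1$, and $e=n-1$ if $r=n$. We claim that
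\begin{equation}\label{kernel}
\dim\mathcal K_s\le(\kappa+e)\nu_s+O(s^{n-1}).
\end{equation}
If $h\in\mathcal K_s$ and $v(h)$ has zero $s$-jet, then $Th\equiv0$ modulo $\fm^s$. By Lemma~\ref{count}(a), such $h$ form a space of dimension at most $\kappa\nu_s+O(s^{n-1})$. It remains to bound $\dim v(\mathcal K_s)$.

If $r=n-1$, choose $\xi\ne0$ with $\xi\gamma=0$. Then $\xi$ kills each component of $v(h)$ modulo $\fm^s$. If $r=n$, we use the fact that the components of $T$ satisfy a nontrivial $\cO$-linear relation, since $N<n+n^2$. Substituting $\phi\equiv-dv$ turns it into an equation $\sum P_iv_i\equiv0$, where the $P_i$ have order $\le1$ and are not all zero. In both cases Lemma~\ref{count}(b) gives $\dim v(\mathcal K_s)\le e\nu_s+O(s^{n-1})$, which proves \eqref{kernel}.

\smallskip\noindent\emph{Step 3: counting.}
Let $\Bbbk_s$ be the field generated over $\Bbbk$ by the $s$-jet of $\gamma$. Any $\Bbbk$-derivation $\delta:\Bbbk_s\to\C$ extends to $\C$. Applying it coefficientwise to $\gamma^*\alpha=0$ gives $\Lambda(\delta\gamma)=0$. Since $\delta$ is determined by the $s$-jet of $\delta\gamma$, the transcendence degree of $\Bbbk_s/\Bbbk$ is at most $\dim\mathcal K_s$.

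The $(s-1)$-jet of each $Tf_l$ lies in a linear space defined over $\Bbbk_s$, of dimension $(N-\kappa)\nu_s+O(s^{n-1})$. By \eqref{leaf}, these $n$ jets determine the $(s-2)$-jet of $\mu$ rationally. That jet has $n^3\nu_{s-2}$ algebraically independent coefficients. Letting $s\to\infty$, we find $n^3\le\kappa+e+n(N-\kappa)$. For both values of $r$ this gives
$$n(N-n^2)\ge(n-1)\kappa-e\ge(n-1)^2>n(n-2).$$
Hence $N\ge n^2+n-1$.

\smallskip\noindent\emph{Local sharpness.}
In the chart of Lemma~\ref{discs}, the last column of $m$ vanishes. Let $m'$ consist of the other columns, and let $x'=(x_1,\dots,x_{n-1})$. On $\C^n\times\C^{n-1}\times M_{n,n-1}(\C)$, of dimension $n^2+n-1$, take $\alpha=dz-p\,dw'$. Then $x\mapsto(x,\bar x',m')$ satisfies \eqref{induce}. For (ii), use the same form on $\C^{2n}\times M_{n,n-1}(\C)^2$, of dimension $2n^2$, with the real structure $(z,w,p,\tilde p)\mapsto(\bar w,\bar z,\overline{\tilde p},\bar p)$ and the map $x\mapsto(x,\bar x,m',\overline{m'})$.
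\end{proof}

\section{Equations along a complex vector field}\label{sec-pde}

Let $K$ be a compact manifold, possibly with boundary, and let $V\to K$ be a complex vector bundle with a connection $\nabla$. We study systems
\begin{equation}\label{system}
\nabla_{L(x,v,q)}\,v=G(x,v,q)
\end{equation}
for a section $v$ of $V$ and a function $q:K\to\C$. Here $L(x,v,q)\in T_x^\C K$ and $G(x,v,q)\in V_x$ are smooth on an open subset of $V\times\C$, and holomorphic in $(v,q)$. At any pair $(v,q)$, solution or not, the linearization has the form
\begin{equation}\label{lin}
(\dot v,\dot q)\longmapsto\cM\dot v+\dot q\,B,\qquad\cM=\nabla_L+A,
\end{equation}
with $A$ a $\C$-linear endomorphism and $B$ a section of $V$. We call $(v,q)$ \emph{controllable} if the sections $B_k=\cM^kB$, $k\ge0$, span every fiber. Finitely many of them then suffice, so this is an open condition.

\begin{lemma}\label{ift}
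At a controllable pair, \eqref{lin} has a right inverse $\mathcal R$ that is a differential operator. Suppose that $L,G$ depend smoothly on a real parameter $\eps$, and that $(v_0,q_0)$ is a controllable solution for $\eps=0$. Then every $\mathcal C^\infty$ neighborhood of $(v_0,q_0)$ contains a controllable solution for all small $\eps$.
\end{lemma}

\begin{proof}
For any function $c$, the Leibniz rule gives
$$cB_k=\cM\Big(\sum_{i<k}\big((-L)^ic\big)B_{k-1-i}\Big)+\big((-L)^kc\big)B.$$
Choose $d$ such that $\mathbf B=(B_0,\dots,B_d):\C^{d+1}\to V$ is onto, and fix a hermitian metric on $V$. Any section $h$ equals $\sum c_kB_k$, with $(c_k)=\mathbf B^*(\mathbf B\mathbf B^*)^{-1}h$. The two formulas define $\mathcal R$. Its coefficients are smooth functions of $\eps$ and of a finite jet of $(v,q)$, so $\mathcal R$ is a smooth tame family.

By \cite[Theorem III.1.1.3]{Ham}, a smooth tame map between tame Fr\'echet spaces is locally surjective if its derivative has a smooth tame family of right inverses. Apply this to $(\eps,v,q)\mapsto(\eps,\nabla_Lv-G)$, restricted to a small neighborhood of $(0,v_0,q_0)$.
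\end{proof}

The next lemma will be used to remove double points.

\begin{lemma}\label{family}
Let $(v,q)$ be a controllable solution along which $L$ has no zero.

{\rm(a)} Let $x$ be an interior point, and let $M:T_x^\C K\to V_x$ be linear with $M(L)=0$. The kernel of \eqref{lin} contains an element, supported arbitrarily near $x$, with $\dot v(x)=0$ and $\nabla\dot v(x)=M$.

{\rm(b)} Let $\xi_1,\dots,\xi_k$ lie in the kernel of \eqref{lin}. There is a smooth family of solutions $(v_a,q_a)$, for $a$ near $0\in\R^k$, arbitrarily $\mathcal C^\infty$-close to $(v,q)$, whose derivatives in the $a_i$ are arbitrarily close to the $\xi_i$.
\end{lemma}

\begin{proof}
(a) A nonzero constant vector field maps the homogeneous polynomials of degree $j+1$ onto those of degree $j$. So the given $1$-jet extends to a section $\dot v$, supported near $x$, such that $\cM\dot v$ vanishes at $x$ to as high an order as we like. Take $(\dot v,0)-\mathcal R\cM\dot v$.

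(b) On $K\times(S^1)^k$, substitute $(v,q)+\eps(\sum\sin(a_i)\xi_i+h)$ in \eqref{system} and divide by $\eps$. We get a system of the same type for $h$, smooth at $\eps=0$, where $h=0$ is a controllable solution. Apply Lemma~\ref{ift}, and then replace $a$ by $a/\eps$.
\end{proof}

We also need a variant of the basic lemma of convex integration \cite[\S2.4.1]{Gro}, with exact averages and compact support. The circle $S^1=\R/2\pi\mathbb Z$ carries its invariant probability measure.

\begin{lemma}\label{loops}
Let $V\to U$ be a complex vector bundle over a manifold, possibly with boundary. Let $\gamma(k,s)=\sum_{i=1}^l\gamma_i(k)s^i$, where the sections $\gamma_i$ span $V$. Let $P(k,s)$ be a polynomial in $s\in\C$ with smooth coefficients and $P(k,0)\ne0$. For every compactly supported section $a$ of $V$ there is a compactly supported smooth function $s:U\times S^1\to\C$ such that
$$P(k,s(k,\vartheta))\ne0,\qquad\int_{S^1}\gamma(k,s(k,\vartheta))=a(k).$$
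\end{lemma}

\begin{proof}
Say that a subset of $\C$ \emph{surrounds} $b\in V_k$ if $b$ is interior to the convex hull of its image under $\gamma(k,\cdot)$. Composing $\gamma(k,\cdot)$ with a nonzero real linear form gives a nonconstant harmonic polynomial vanishing at $0$. Such a polynomial takes positive values on each circle centered at $0$, and it is unbounded above. So these circles surround $0$, and some smooth path issuing from $0$ in the connected set $\{P(k,\cdot)\ne0\}$ surrounds $a(k)$. The same path works for nearby $k$.

Choose finitely many such paths $\lambda_i:[0,1]\to\C$, and cutoffs $\beta_i:U\to[0,1]$ supported where $\lambda_i$ works, so that the sets $\{\beta_i=1\}$ cover $\Supp a$. Let $\beta$ be a cutoff equal to $1$ on $\bigcup\Supp\beta_i$. All cutoffs have compact support. Take $r>0$ with $P\ne0$ on $\Supp\beta\times\{|s|\le r\}$.

Next choose smooth maps $h_i:S^1\to[0,1]$ and $c:S^1\to\{|s|\le r\}$ with disjoint supports, such that each $h_i$ is onto and $c(S^1)$ contains the circle $|s|=r$. The loop
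$$s_0(k,\vartheta)=\beta(k)c(\vartheta)+\sum_i\lambda_i\big(\beta_i(k)h_i(\vartheta)\big)$$
avoids the zeros of $P$, and surrounds $a(k)$ wherever $\beta(k)>0$.

Near such a point, $a(k)$ is the average of $\gamma(k,s_0)$ for a positive probability density on $S^1$ that is smooth in $(k,\vartheta)$. Indeed, take densities whose averages form a simplex around $a(k)$, and use barycentric coordinates. For the same reason there is a positive density for which $c,c^2,\dots,c^l$ have average zero, and this density works outside $\bigcup\Supp\beta_i$. Patch the densities by a partition of unity on $U$, and reparametrize each loop so that its density becomes uniform.
\end{proof}

\begin{proposition}\label{hprinciple}
Suppose that $L,G$ are defined near $\{v=0\}\times\C$, and that
$$L(x,0,q)=L_0(x)\ne0,\qquad G(x,0,q)=F(x,q)=\sum_{k=0}^lF_k(x)q^k,$$
where $F_1,\dots,F_l$ span $V$. Let $R$ be a smooth function on $\Hom(T^\C K,V)$ that is a complex polynomial on each fiber, of bounded degree. Assume that there is a smooth section $M_0$ with $M_0(L_0)=F_0$ and $R(M_0)\ne0$.

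Then \eqref{system} has controllable smooth solutions $(v_\eps,q_\eps)$, for small $\eps>0$, such that $v_\eps\to0$ uniformly, the $q_\eps$ are uniformly bounded, and the $\nabla v_\eps$ stay in a fixed compact subset of $\{R\ne0\}$.
\end{proposition}

\begin{proof}
Near each point there are real coordinates none of which is killed by $L_0$. By a partition of unity we can thus write $M_0=\sum_{j=1}^ma_j\otimes d\psi_j$. Here the $\psi_j$ are real functions, the sets $U_j=\{L_0\psi_j\ne0\}$ cover $K$, and $a_j$ has compact support in $U_j$. We omit the variable $x$ from now on.

\smallskip\noindent\emph{Step 1: convex integration.}
Starting from $q_0=0$, we construct $q_j,v_j,M_j$ on $K\times(S^1)^j$ such that $M_j(L_0)=F(q_j)$, $R(M_j)\ne0$ and
$$M_j=\sum_{i\le j}\partial_{\vartheta_i}v_i\otimes d\psi_i+\sum_{i>j}a_i\otimes d\psi_i.$$
To pass from $j-1$ to $j$, apply Lemma~\ref{loops} on $U_j\times(S^1)^{j-1}$ with
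$$\gamma(s)=\frac{F(q_{j-1}+s)-F(q_{j-1})}{L_0\psi_j},\quad P(s)=R\big(M_{j-1}+\gamma(s)\otimes d\psi_j\big),\quad a=-a_j.$$
Extend $s$ and $\gamma(s)$ by zero. Put $q_j=q_{j-1}+s$ and $M_j=M_{j-1}+\gamma(s)\otimes d\psi_j$. Since $a_j+\gamma(s)$ has average zero in $\vartheta_j$, it has a periodic primitive $v_j$.

\smallskip\noindent\emph{Step 2: an oscillation that gives controllability.}
Choose functions $b_j$ with compact support in $U_j$ and no common zero. Put $\lambda_j=C^jL_0\psi_j$, with $C$ so large that $|\lambda_j|>l|\lambda_i|$ on $\Supp b_j$ for all $i<j$. Introduce $m$ more angles $\phi_j$, and set
$$D=\sum\lambda_j\partial_{\phi_j},\qquad q_*=q_m+\delta\sum b_je^{i\phi_j}.$$
Then $F(q_*)-F(q_m)=\sum c_\nu e^{i\nu\cdot\phi}$, summed over $\nu\in\mathbb N^m$ with $0<|\nu|\le l$. The coefficient $c_\nu$ is divisible by $\prod(\delta b_j)^{\nu_j}$, so $\nu\cdot\lambda\ne0$ on its support. Hence $v_*=\sum c_\nu e^{i\nu\cdot\phi}/(i\nu\cdot\lambda)$ is smooth, and $(v_*,q_*)$ solves
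\begin{equation}\label{limit}
Dv=F(q)-F(q_m)\qquad\text{on }\widehat K=K\times(S^1)^{2m}.
\end{equation}
Fix $\delta>0$ so small that $R$ does not vanish on
$$M_*=M_m+\sum C^j\partial_{\phi_j}v_*\otimes d\psi_j.$$

This solution of \eqref{limit} is controllable. Suppose that a covector $\eta\ne0$ kills all the $D^k(\partial_qF(q_*))$ at some point. Then the entire function
$$\zeta\longmapsto\eta\circ\partial_qF\Big(q_m+\delta\sum b_je^{i\phi_j}e^{i\lambda_j\zeta}\Big)$$
vanishes identically. The polynomial $\eta\circ\partial_qF$ is nonzero, so the exponential sum must be constant. This is impossible: some $b_j$ is nonzero, and the $\lambda_j$ with $b_j\ne0$ are distinct and nonzero.

\smallskip\noindent\emph{Step 3: exact solutions.}
For a section $v$ over $\widehat K$, put
\begin{gather*}
\widehat v=\sum_{j=1}^m\eps^jv_j+\eps^{m+1}v,\\
\nabla^\eps=\nabla+\sum_jd\psi_j\otimes\big(\eps^{-j}\partial_{\vartheta_j}+\eps^{-m-1}C^j\partial_{\phi_j}\big),
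\end{gather*}
where $\nabla$ differentiates along $K$. The only angles on which $v_j$ depends are $\vartheta_1,\dots,\vartheta_j$. So $\nabla^\eps\widehat v$ contains no negative power of $\eps$, and
$$\nabla^\eps_{L(x,\widehat v,q)}\widehat v=G(x,\widehat v,q)$$
is a system of type \eqref{system} for $(v,q)$ on $\widehat K$, smooth in $\eps$. At $\eps=0$ it is \eqref{limit}. By Lemma~\ref{ift} it has controllable solutions tending to $(v_*,q_*)$. For them, $\widehat v\to0$ and $\nabla^\eps\widehat v\to M_*$.

Let $(v_\eps,q_\eps)$ be the restriction of $(\widehat v,q)$ to the graph $\vartheta_j=\eps^{-j}\psi_j$, $\phi_j=\eps^{-m-1}C^j\psi_j$. Restriction turns $\nabla^\eps$ into $\nabla$, so this pair solves \eqref{system} with the stated bounds. It also turns the data $(\cM,B)$ of the system on $\widehat K$ into the data $(\eps^{m+1}\cM,B)$ of the system on $K$. So $(v_\eps,q_\eps)$ is controllable.
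\end{proof}

\section{Universal embedding spaces}\label{sec-univ}

We first construct an affine variety of dimension $2n$ that receives a totally real immersion of every compact $X$. Let $\mathbb G$ be the affine manifold of rank $n$ projectors of $\C^{2n}$, and let $E$ be the bundle of their images. Since $\mathbb G$ is homotopy equivalent to the Grassmannian, every complex bundle of rank $n$ on a real $2n$-manifold is a pull-back of $E$.

Choose an algebraic bundle $H$ such that $T\mathbb G\oplus H$ is trivial. Let $\widetilde Y$ be the total space of $E\oplus E^*\oplus H$. It is affine, and $T\widetilde Y$ is the sum of $E\oplus E^*$ and a trivial bundle. Let $\zeta,\sigma$ be the tautological sections of $E,E^*$ on $\widetilde Y$, and put $\varphi=\langle\sigma,\zeta\rangle$.

Embed $\widetilde Y$ in an affine space, and let $Y$ be a general affine linear section of dimension $2n$. By Bertini's theorem, $Y$ is smooth and connected, and it meets $\{\zeta=\sigma=0\}$ transversally at some point $y_0$. We use two classical results.
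\begin{itemize}
\item If $A'$ is a general linear section of dimension $d$ of a smooth connected quasi-projective variety $A$, the pair $(A,A')$ is $d$-connected \cite[Part II, \S1.2]{GM}. Hence $(\widetilde Y\cap\{\varphi\ne0\},\,Y\cap\{\varphi\ne0\})$ is $2n$-connected.
\item On a complex affine variety of dimension $d$, stably isomorphic algebraic vector bundles of rank $\ge d$ are isomorphic \cite{Sus}. The normal bundle of $Y$ is trivial, so there is an algebraic isomorphism
$$\Phi=(\pi,\omega):TY\longrightarrow E\oplus E^*.$$
\end{itemize}
Scalars and block unipotent automorphisms of $E\oplus E^*$ generate the full linear group at $y_0$. We may therefore assume that $\Phi=(d\zeta,d\sigma)$ at $y_0$.

Fix algebraic sections $e_1,\dots,e_l$ that generate $E$ on $Y$, with $e_1,\dots,e_n$ a basis at $y_0$. Near $y_0$ we trivialize $E$ and $E^*$ by this frame and its dual. The components $z$ of $\zeta$ and $w$ of $\sigma$ are then local coordinates on $Y$, and $\varphi=\sum z_iw_i$. An element $p\in\Hom(E^*,E)$ becomes a matrix $(p_{ij})$.

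Choose $\Delta\in\C[Y]$ with $\Delta(y_0)=1$ such that $e_1,\dots,e_n$ is a frame on $\{\Delta\ne0\}$. After replacing $\Delta$ by a power, the functions $\Delta p_{ij}$ and the morphism $\Delta\cdot(dz,dw):TY\to E\oplus E^*$ are regular everywhere. Put
$$\Phi_t=(\pi_t,\omega_t)=(1-t)\Phi+t\Delta\cdot(dz,dw).$$

A map $g:X\to Y$ is \emph{admissible} for $\Phi$ if $\Phi\,dg:T^\C X\to E\oplus E^*$ and $\omega\,\db g:T^{0,1}X\to E^*$ are invertible. For such a map,
\begin{equation}\label{pg}
p_g=(\pi\,\db g)(\omega\,\db g)^{-1}\quad\text{satisfies}\quad\Ker\big((\pi-p_g\omega)\,dg\big)=T^{0,1}X.
\end{equation}
The same definitions apply to $\Phi_t$, where $t$ may be a function on $X$.

\begin{proposition}\label{immersion}
Every compact $(X,J)$ has a map $g_0:X\to Y$, admissible for $\Phi$, and finitely many disjoint closed balls $B_\nu\subset X$, with the following properties.
\begin{itemize}
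\item[\rm(i)] Near $B_\nu$ there are coordinates $x$ with $\partial/\partial\bar x_n\in T^{0,1}X$, in which $g_0$ is given by
$$w=(\bar x_1,\dots,\bar x_{n-1},\bar x_n+\kappa_\nu x_n),\qquad z=\bar w+c_\nu.$$
Here $\kappa_\nu\in\{0,2\}$, $B_\nu=\{|w|\le r\}$, and the constants $c_\nu$ are distinct with $|c_\nu|<r/2$.
\item[\rm(ii)] On $B_\nu$, we have $\Re(\Delta\circ g_0)>0$, and $g_0$ is admissible for all $\Phi_t$, $0\le t\le1$.
\item[\rm(iii)] $\varphi\circ g_0$ has no zero outside the balls.
\end{itemize}
\end{proposition}

\begin{proof}
The zero of $w$ has index $(-1)^n$ if $\kappa_\nu=0$, and the opposite index if $\kappa_\nu=2$. On each component of $X$, choose the number of balls and the $\kappa_\nu$ so that the indices add up to the Euler number of $(T^{1,0}X)^*$. Use the charts of Lemma~\ref{discs}, and define $g_0$ by (i) on slightly larger balls. At $y_0$ all the $\Phi_t$ equal $(dz,dw)$. So (ii) holds when $r$ is small and $J$ is close to the standard structure in the charts. Moreover,
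\begin{equation}\label{positive}
\Re(\varphi\circ g_0)\ge|w|^2-|c_\nu|\,|w|>0\qquad\text{for }|w|\ge r/2.
\end{equation}

Take a map $X\to\mathbb G$ that classifies $T^{1,0}X$. The balls are contractible, so we may assume that it agrees on them with the projection of $g_0$. By the choice of indices, $\sigma\circ g_0$ extends to a section of $E^*$ with no further zero. By \eqref{positive} and convexity, $\zeta\circ g_0$ extends with $\Re\langle\sigma,\zeta\rangle>0$ outside the balls. Extend the $H$-component arbitrarily.

We obtain a map $X\to\widetilde Y$ that sends the complement of the balls into $\{\varphi\ne0\}$. By $2n$-connectedness we can deform it, relative to the balls, into a map $g:X\to Y$ with the same property. Then $g^*E\simeq T^{1,0}X$ and $g^*E^*\simeq T^{0,1}X$. The sum of two such isomorphisms gives a bundle map $A:T^\C X\to g^*TY$ that satisfies the two invertibility conditions. These conditions define a connected set of linear maps, so we can arrange that $A=dg$ near the balls.

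Under a change $A\mapsto A+b\otimes\eta$, with $\eta$ a fixed real covector, both determinants are complex affine functions of $b\in TY$. The set of allowed $b$ is thus empty, or the complement of at most two complex hyperplanes. So admissibility is an open ample relation. By Gromov's theorem (\cite[\S2.4.3]{Gro}, \cite[Theorem 18.4.1]{EM}), such relations satisfy the relative $\mathcal C^0$-dense $h$-principle. That is, $g$ can be uniformly approximated by admissible maps $g_0$ that agree with it near the balls.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{versal}]
Let $Z_0$ be the total space of $\Hom(E^*,E)$ over $Y$. It is connected and affine, of dimension $n^2+2n$. Let $\cD$ be the kernel of $\alpha=\pi-p\,\omega$, pulled back from $Y$. For any admissible $g$, the map $f=(g,p_g)$ induces $J$ by \eqref{pg}, and is in particular an immersion.

The point $f(x)$ is a submersive function of the $1$-jet of $g$ at $x$, and $\dim_\R Z_0>4n$. By multijet transversality, $f$ is injective for a generic $g$ near $g_0$. If $\dot p$ is a vertical tangent vector, then $\dot p\in\cD$ and $d\alpha(\dot p,\db f)=-\dot p\,\omega\,\db g$. As $\theta$ is identified with $-d\alpha|_\cD$, the embedding $f$ is versal.

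Conversely, let $f$ be a versal map, into any pair $(Z,\cD)$, that induces an integrable structure. Versality forces $\db f$ to be injective. Integrability and \eqref{induce} give $\theta(\db f,\db f)=0$; compare \cite[Proposition 5.1]{DG}. So the surjection $u\mapsto\theta(\db f,u)$ has a kernel of dimension at least $n$, and $\dim Z-n\ge n^2+n$.

Finally, let $n=1$ and $\dim Z\le2$. Then $\cD$ is a foliation. Sliding along its leaves shows that the isomorphism class of the induced structure is locally constant in $f$, as in \cite[Proposition 2.2]{DG}. The space of smooth maps from a torus to $Z$ is second countable. So only countably many elliptic curves are induced, and $N(1)=3$.
\end{proof}

\section{Reduction of the dimension: proof of Theorem~\ref{main}}\label{sec-main}

For $n\le4$ the first assertion follows from Theorem~\ref{versal}. Assume that $n\ge5$.

\subsection*{The space}
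Consider the convex polygonal arc in $\R^2\subset\C^2$ with vertices $\tau_k=(k,k^2)$, $0\le k\le2n+1$. Let $\ell_k$ be the complex line through $\tau_k$ and $\tau_{k+1}$. Nonconsecutive lines meet at real points off the arc. Remove from $\C^2$ the line of slope $i$ through each such point, and call the resulting affine surface $S$.

The surface $S$ contains the arc, and $C=S\cap\bigcup\ell_k$ is a closed nodal curve in which only consecutive components meet. Hence there are regular functions $\varpi_k$ on $S$ that are affine on each line and satisfy $\varpi_k(\tau_j)=\delta_{jk}$. Put $t=1-\varpi_0$, so that $t=1$ on $\ell_k$ for $k\ge1$.

On $Z_0\times\C^2$, with coordinates $(y,p,q,u)$, set
$$a_i=\sum_jp_{ij}w_j-q^i,\qquad b_i=p_{in}\qquad(1\le i\le n).$$
Define regular sections of $E$, for $1\le j\le n$, by
\begin{align*}
\Xi_0&=p\,\sigma-\textstyle\sum_{k=1}^lq^ke_k,\\
\Xi_{2j-1}&=\Delta\cdot(b_1,\dots,b_{j-1},a_j,a_{j+1},\dots,a_n),\\
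\Xi_{2j}&=\Delta\cdot(b_1,\dots,b_{j-1},u,a_{j+1},\dots,a_n),
\end{align*}
and $\Xi_{2n+1}=\Xi_{2n}$. On $Z_0\times\C^2\times S$, put $\Xi=\sum\varpi_k(\tau)\Xi_k$. For $\tau\in\ell_0$ with $1-t+t\Delta\ne0$ we have
\begin{equation}\label{firstedge}
\begin{gathered}
\Xi=(1-t+t\Delta)(p\,\sigma-\xi),\\
\xi=\sum_{k\le n}q^ke_k+\frac{1-t}{1-t+t\Delta}\sum_{k>n}q^ke_k.
\end{gathered}
\end{equation}

The section $\Xi$ is affine in $(p,u)$, and its linear part depends only on $(y,\tau)$. Let $\Sigma\subset Y\times S$ be the algebraic set where this linear part is not onto $E$. We claim that
$$h_0=(1-t+t\Delta)\big((1-\varpi_{2n+1})\varphi+\varpi_{2n+1}\big)$$
vanishes on $\Sigma\cap(Y\times C)$. Indeed, suppose that $h_0\ne0$. On $\ell_0$ we then have $\sigma\ne0$, and surjectivity follows from \eqref{firstedge}. On the other lines $\Delta\ne0$. There the $i$-th component of the linear part involves only the $i$-th row of $p$ and, for one index $i$, the variable $u$. None of these linear forms is zero, because $w\ne0$ except possibly on $\ell_{2n}$, where no $a_i$ occurs. So they are independent, which proves the claim.

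By the Nullstellensatz, some $h\in\C[Y\times S]$ vanishes on $\Sigma$ and agrees on $Y\times C$ with a power of $h_0$. Define
$$Z=\big\{\Xi=0,\ \ h\cdot\det(\Phi^{-1}\Phi_t)\ne0\big\}\subset Z_0\times\C^2\times S.$$
This is an affine variety. It is a bundle of affine spaces of dimension $n^2+1-n$ over a Zariski open subset of $Y\times S\times\C_q$. So it is smooth and connected, of dimension $n^2+n+4$. The projection $Z\to Y$ is a submersion. Therefore the kernel $\cD$ of $\alpha=\pi_t-p\,\omega_t$ is an algebraic subbundle of corank $n$.

\subsection*{A map inducing $J$}
Let $(X,J)$ be compact, and take $g_0$ and the balls $B_\nu$ from Proposition~\ref{immersion}. Choose a smooth map $\tau$ from $X$ to the arc, as follows. It equals $\tau_0$ outside the balls and near their boundaries. In each ball it runs monotonically along the arc as $|w|$ decreases, and it rests at each vertex on a spherical shell. It equals $\tau_{2n+1}$ for $|w|\le r/2$.

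We now regard $t$ as a function on $X$. Then $g_0$ is admissible for $\Phi_t$. Also $h(g_0,\tau)$ has no zero, by Proposition~\ref{immersion} and \eqref{positive}.

Put $V=g_0^*E$, with a connection $\nabla$. Let $\chi$ be the endomorphism of $V$ equal to $\Id$ outside the balls and to $\mathrm{diag}(\chi_1,\dots,\chi_n)$ inside. Here $\chi_j$ is a function of $|w|$ that drops from $1$ to $0$, as $|w|$ decreases, in the interior of the shell $\{\tau=\tau_{2j}\}$.

Choose a smooth map $\ex(x,v)$ from a neighborhood of the zero section of $V$ to $Y$, holomorphic in $v$, such that
$$\ex(x,0)=g_0(x),\qquad\Phi_t\,\partial_v\ex(x,0)=(\Id,0).$$
On the balls we use $g_0(x)+\Phi_t^{-1}(v,0)$, the sum being taken in the coordinates $(z,w)$. Elsewhere we take this sum in the ambient affine space and apply a holomorphic retraction onto $Y$. The two are patched where $\tau=\tau_0$, by a partition of unity followed by the retraction. In particular, where $t=1$, the component $v_i$ moves only the coordinate $z_i$.

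Let $K$ be $X$ minus the open balls $\{|w|<r/2\}$. For $x\in K$ and small $v$, define $L\in T^{0,1}_xX$ and $G\in V_x$ by
\begin{equation}\label{LG}
\Phi_t\big(\nabla_L\ex+\partial_v\ex\cdot G\big)=(\xi,\sigma)\qquad\text{at the point }\ex(x,v).
\end{equation}
Here $\nabla\ex$ is the horizontal derivative and $\xi$ is given by \eqref{firstedge}. At $v=0$ the left side is $(\pi_t\db g_0\,L+G,\ \omega_t\db g_0\,L)$. So $L$ and $G$ are well defined and holomorphic in $(v,q)$, and at $v=0$ they equal
$$L_0=(\omega_t\db g_0)^{-1}\sigma\ne0,\qquad F=\xi-\pi_t\db g_0\,L_0.$$
The coefficients of $q,\dots,q^l$ in $F$ span $V$. Set
$$R(M)=\det\big(\Id+(\Phi_t\,dg_0)^{-1}(\chi M,0)\big).$$
Choose a $1$-form $\eta$ that factors through $\omega_t\,dg_0$ and satisfies $\eta(L_0)=1$. Put $M_0=F(x,0)\otimes\eta$. Then $R(M_0)=1$, because $\eta$ kills $(\Phi_t\,dg_0)^{-1}(E\oplus0)$.

Proposition~\ref{hprinciple} now gives controllable solutions $(v,q)=(v_\eps,q_\eps)$ on $K$. Put
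$$g'=\ex(x,v),\qquad g=\ex(x,\chi v).$$
Since $\chi=0$ near $\partial K$, the map $g$ extends to $X$ by $g_0$. As $\eps\to0$, both maps tend uniformly to $g_0$, and
$$\Phi_t\,dg=\Phi_t\,dg_0+(\chi\nabla v,0)+o(1),\qquad\omega_t\,dg'=\omega_t\,dg_0+o(1).$$
Hence for small $\eps$ the map $g$ is admissible for $\Phi_t$, the function $h(g,\tau)$ has no zero, and $p_{g'}$ is defined. By \eqref{system} and \eqref{LG} we have $\Phi_t\,dg'(L)=(\xi,\sigma)$, and so
\begin{equation}\label{constraint}
p_{g'}\,\sigma=\xi.
\end{equation}

Extend $q$ smoothly to $X$, and set $f=(g,p_g,q,0,\tau)$. We check that $\Xi\circ f=0$. Where $\tau$ lies on the first edge, $g=g'$, and we use \eqref{firstedge} and \eqref{constraint}.

Beyond the first edge, $t=1$. There the maps $g_0,g',g$ have the same $w$-component, and the $i$-th row of $p$ is $\db z_i\,(\db w)^{-1}$. Where $\chi_i$ is locally $1$, the maps $g$ and $g'$ have the same $z_i$, so $a_i\circ f=0$ by \eqref{constraint}. Where $\chi_i$ is locally $0$ and $i<n$, we have $z_i=x_i+\mathrm{const}$. Evaluating $\db z_i=\sum_jp_{ij}\,\db w_j$ on $\partial/\partial\bar x_n$ then gives $b_i\circ f=0$.

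Now $a_i$ occurs in $\Xi$ only before the vertex $\tau_{2i}$, where $\chi_i$ is locally $1$. Likewise $b_i$ occurs only after $\tau_{2i}$, where $\chi_i$ is locally $0$, and $b_n$ does not occur at all. Since $u\circ f=0$, we get $\Xi\circ f=0$. Thus $f$ maps $X$ into $Z$, and it induces $J$ by \eqref{pg}.

\subsection*{Removing double points}
Fix a small $\eps$. Every solution near $(v,q)$ gives in the same way a map $X\to Z$ that induces $J$. Since $f$ is an immersion, there is $\rho>0$ such that all these maps separate distinct points at distance less than $\rho$. They are also injective on $\{t=1\}$. Indeed, $w$ is unchanged there and is injective on each ball, while $z-\bar w$ is close to $c_\nu$ and distinguishes the balls.

Let $X'$ be the closure of $\{t<1\}$. Near $X'$ we have $\chi=\Id$. At a point $x\in X'$, the variations of Lemma~\ref{family}(a) change $p_g(x)$ by
$$\dot p=(\pi_t-p_g\omega_t)\,\partial_v\ex\circ M|_{T^{0,1}_xX}\circ(\omega_t\db g)^{-1}.$$
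The factor $(\pi_t-p_g\omega_t)\,\partial_v\ex$ is close to the identity. So $\dot p$ ranges over a space of real dimension $2n(n-1)>4n$. These variations can be supported away from any other given point.

Embed $Z$ in an affine space. The pairs $(x,x')\in X'\times X$ at distance at least $\rho$ form a compact set. By Lemma~\ref{family}(b), there is a finite-dimensional family of maps $f_a$ near $f$, all inducing $J$, such that $a\mapsto f_a(x)-f_a(x')$ has real rank greater than $4n$ for all these pairs. The triples $(a,x,x')$ with $f_a(x)=f_a(x')$ therefore lie, locally, in submanifolds of codimension greater than $\dim_\R(X\times X)$. Their projection to the space of parameters has measure zero. For almost every $a$, the map $f_a$ is an embedding. So $(Z,\cD)$ is universal.

\subsection*{The real form}
For any $n$, let $\overline Z$ be the conjugate variety of the universal space $Z$. Exchanging the factors is a real structure on the affine manifold $Z\times\overline Z$, whose real part is the diagonal. Equip it with the distribution $\cD\oplus T\overline Z$. If an embedding $f$ induces $J$, so does $(f,f)$. This completes the proof of Theorem~\ref{main}.\qed

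\section{Remaining questions}

\begin{remark}{\rm
Suppose that $n\ge5$ and that every component of $X$ has Euler characteristic zero. Then no balls are needed in Proposition~\ref{immersion}, and our embedding lies in the slice $\{\tau=\tau_0,\ u=0\}$ of $Z$. This slice is a smooth affine variety that submerses to $Y$, so $\alpha$ defines a distribution of corank $n$ on it. Dimension $n^2+n+1$ therefore suffices for all such manifolds.}
\end{remark}

The lower bounds in \eqref{bounds} are exact for germs, so any improvement of them must use a global obstruction. For $n=1$ there is one, coming from the moduli of elliptic curves.

\begin{question}
Is $N(n)=n^2+n+1$ for all $n$? Is $N_\R(n)-2n^2$ bounded?
\end{question}

Our distributions are not integrable, and the results above do not address Bogomolov's question on foliations.

\begin{thebibliography}{Ham}

\bibitem[Cle]{Cle} G.~Clemente, \emph{Geometry of universal embedding spaces for almost complex manifolds}, Arch. Math. (Brno) \textbf{60} (2024), 35--60. Numbering as in arXiv:1905.06016.

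\bibitem[DG]{DG} J.-P.~Demailly and H.~Gaussier, \emph{Algebraic embeddings of smooth almost complex structures}, J. Eur. Math. Soc. \textbf{19} (2017), 3391--3419. Numbering as in arXiv:1412.2899.

\bibitem[EM]{EM} Y.~Eliashberg and N.~Mishachev, \emph{Introduction to the $h$-principle}, Grad. Stud. Math. 48, Amer. Math. Soc., 2002.

\bibitem[GM]{GM} M.~Goresky and R.~MacPherson, \emph{Stratified Morse theory}, Springer, 1988.

\bibitem[Gro]{Gro} M.~Gromov, \emph{Partial differential relations}, Springer, 1986.

\bibitem[Ham]{Ham} R.~S.~Hamilton, \emph{The inverse function theorem of Nash and Moser}, Bull. Amer. Math. Soc. (N.S.) \textbf{7} (1982), 65--222.

\bibitem[Kal]{Kal} R.~E.~Kalman, \emph{Contributions to the theory of optimal control}, Bol. Soc. Mat. Mexicana \textbf{5} (1960), 102--119.

\bibitem[NW]{NW} A.~Nijenhuis and W.~B.~Woolf, \emph{Some integration problems in almost-complex and complex manifolds}, Ann. of Math. \textbf{77} (1963), 424--489.

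\bibitem[Shi]{Shi} T.~Shin, \emph{Directed immersions for complex structures}, arXiv:1903.10043.

\bibitem[Sus]{Sus} A.~A.~Suslin, \emph{A cancellation theorem for projective modules over algebras}, Dokl. Akad. Nauk SSSR \textbf{236} (1977), 808--811.

\end{thebibliography}

\end{document}
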